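\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\bb}{{\rm b}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Metastability of Breather Modes at and near Zero-Energy Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Schr\"odinger equations whose potential is a periodic perturbation, of size $\eps$, of a time-periodic $M$-soliton potential. Miller, Soffer and Weinstein proved metastability for odd solutions in an even two-soliton potential, under a nonresonance condition and Fermi's golden rule. With none of these assumptions, we describe the local dynamics for all time, with error $O(\eps)$, by a matrix polynomial of size $M+1$. The description is uniform through parametric zero-energy resonance and gives an exact criterion for $t^{-3/2}$ local decay. The golden rule for the breathers alone does not imply this decay, but a golden rule that includes the zero-energy resonance does. We verify the latter for every slightly detuned even two-soliton waveguide, and prove a decay law previously observed numerically.
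\end{abstract}

\section{Introduction and Overview}

Consider the equation
\begin{equation}\label{eq:S}
i\partial_tf=\left(-\tfrac12\partial_x^2+V_0(x,t)+W(x,t)\right)f,\qquad x\in\R,
\end{equation}
where $V_0$ is one of the time-periodic separable potentials of Miller and Akhmediev \cite{MA} and $W$ is a small real perturbation with the same period. By scaling we take the period to be $2\pi$. When $W=0$ there are $M$ bound states, the breather modes, with a common Floquet multiplier $e^{-2\pi i\delta}$. There is also a bounded periodic solution that is not in $L^2$, the \emph{zero-energy resonance}. The case $\delta=0$, in which all these solutions have the same multiplier, is called \emph{parametric zero-energy resonance}.

Miller, Soffer and Weinstein \cite[Propositions 4.1 and 4.2]{MSW} proved that a breather decays exponentially on the time scale $\eps^{-2}$, and that solutions eventually decay locally like $t^{-3/2}$. They require $M=2$, even $V_0$ and $W$, odd data, $\delta\ne0$, and the golden rule. These assumptions remove the resonance and leave one bound state, so that the theory of \cite{SW,KW} applies. For even data they give a formal expansion, and for $\delta=0$ numerical experiments. They ask for a perturbation theory that is uniform in the parameters of $V_0$.

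We give such a theory. Theorem~\ref{thm:main} reduces \eqref{eq:S}, for every $M$ and $\delta$ and every small localized $W$, to a matrix polynomial. Theorem~\ref{thm:explicit} approximates this polynomial explicitly. It extends both propositions of \cite{MSW} to arbitrary localized data, and it justifies the formal law for the even mode with error $O(\eps)$. For the waveguides of \cite{MSW}, Theorem~\ref{thm:guide} proves decay with no spectral hypothesis left to check.

Several earlier results are close to ours. The multimode theory of Kirr and Weinstein \cite{KW2} needs integrable local decay for the unperturbed problem, which fails here. Large time expansions for a fixed periodic potential, allowing threshold singularities, are due to Galtbayar, Jensen and Yajima \cite{GJY} in three dimensions, and to Costin, Costin and Lebowitz \cite{CCL} for compactly supported potentials. They are not uniform as $\eps\to0$. Decay laws uniform in time for a simple eigenvalue at or near a threshold of an autonomous Hamiltonian are proved in \cite{JN,DJN,EJK}; rates of order $\eps^{3/2}$ and error function laws appear in that work. The scale $\eps^{4/3}$ and the fraction $2/3$ in \S\ref{sec:regimes} are known in solvable autonomous models \cite{GOH}. Here a degenerate eigenvalue, a threshold resonance and infinitely many open channels interact, and Theorem~\ref{thm:main} assumes no lower bound on any coupling.

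Our main tool is a matrix preparation theorem (compare Dencker \cite{De}), proved by Newton iteration with analytic smoothing in the manner of Moser. A dissipative estimate makes the loss of derivatives independent of $M$. We return to the time domain by the argument of LeVeque and Trefethen \cite{LT} for the Kreiss matrix theorem.

In \S\ref{sec:sep} we isolate the singular part of the unperturbed problem. The general results are stated in \S\ref{sec:results} and proved in \S\ref{sec:analysis}. Two-soliton potentials are treated in \S\ref{sec:two}. The preparation theorem is proved in Appendix~\ref{app:fact}, and a counterexample is constructed in Appendix~\ref{app:counter}.

\medskip\noindent{\bf Regarding notation:}
The space $L^2_\sigma$ has norm $\|f\|_\sigma=\|\langle x\rangle^\sigma f\|_{L^2}$, where $\langle x\rangle=(1+x^2)^{1/2}$, and $\|\cdot\|_\loc$ is the operator norm from $L^2_3$ to $L^2_{-3}$. Inner products are antilinear in the first argument. Matrices are indexed by $0,\dots,M$, the subscript $\bb$ stands for the indices $1,\dots,M$, and $\im\mat Y=(\mat Y-\mat Y^\dagger)/2i$. We put
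\[
\theta(t)=|t|^{-1/2}\langle t\rangle^{-1},\qquad Q=\{k:\re k\ge0,\ \im k\ge0\},\qquad z=k^2/2 .
\]
Note that $\theta*\theta\le C\theta$ on $\R$. For a rational function $Y(k)$ vanishing at infinity, define $Y^\vee$ by $Y(k)=i\int_0^\infty e^{izt}Y^\vee(t)\,dt$ for $k\in Q$ with $\im z$ large, and $Y^\vee=0$ for $t<0$. It is computed by partial fractions from the classical Laplace transform
\begin{equation}\label{eq:erfc}
\Big(\frac{i}{k-\kappa}\Big)^{\!\vee}(t)=(2\pi it)^{-1/2}-\frac{i\kappa}2\,\mathsf e\big(\kappa\sqrt{t/2i}\big),\qquad \mathsf e(\alpha)=e^{\alpha^2}{\rm erfc}(-\alpha),
\end{equation}
and its $\kappa$-derivatives.

\section{Separable potentials and their singular part}\label{sec:sep}

\subsection{The unperturbed propagator.}

Take $\lambda_j=i\rho_j$, $1\le j\le M$, with distinct $\rho_j>0$ and $2\rho_j^2-2\rho_l^2\in\Z$, and nonzero vectors $\vec g^{(j)}\in\C^N$. Let $a=A(x,t,\lambda)e^{-2i(\lambda x+\lambda^2t)}$, where $A$ is monic of degree $M$ in $\lambda$, and let $\vec b(x,t,\lambda)$ be a polynomial of degree at most $M-1$. They are determined by
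\begin{equation}\label{eq:data}
a(\lambda_j)=\vec g^{(j)\dagger}\vec b(\lambda_j),\qquad \vec b(\lambda_j^*)=-a(\lambda_j^*)\vec g^{(j)}.
\end{equation}
The potential is $V_0=-4|\vec b^{(M-1)}|^2$, where $\vec b^{(M-1)}$ is the coefficient of $\lambda^{M-1}$. We use the following facts from \cite{MA} and \cite[\S2 and Appendix A]{MSW}. The functions $A$ and $V_0$ are smooth and $2\pi$-periodic in $t$. The functions $V_0$ and $a(\lambda_j^*)$ decay rapidly in $x$. The functions $(\pi\prod_j|\lambda-\lambda_j|^2)^{-1/2}a(\lambda)$, $\lambda\in\R$, together with an orthonormal basis of the $M$-dimensional span of the $a(\lambda_j^*)$, form a complete orthonormal system of solutions for $W=0$.

Choose $|\delta|\le\frac12$ with $\delta+2\rho_j^2\in\Z$. The orthonormal bound states are then $e^{-i\delta t}u_j(x,t)$ with $u_j$ periodic. Set
\[
m(x,t,\xi)=\frac{A(x,t,\lambda)}{\prod_j(\lambda-\lambda_j)}\bigg|_{\lambda=-\xi/2},\qquad u_0=m(\cdot,\cdot,0),\qquad
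\Omega(t)f=\frac1{\sqrt{2\pi}}\int m(x,t,\xi)e^{i\xi x}\hat f(\xi)\,d\xi .
\]
For real $\lambda$ we have $|A|^2+|\vec b|^2=\prod_j|\lambda-\lambda_j|^2$, since both sides extend to monic real polynomials of degree $2M$ which, by \eqref{eq:data}, vanish at each $\lambda_j$. Hence the coefficients of $A$ are bounded in terms of the $\rho_j$. So $\Omega(t)$ is a finite sum of bounded functions times convolutions with exponentially decaying measures, and $\Omega(t)$, $\Omega(t)^\dagger$ are uniformly bounded on every $L^2_\sigma$. The resonance $u_0=\Omega(t)1$ satisfies $|u_0|\le1$. It is not in $L^2$, because $\vec b(0)\in L^2$ by interpolation at the points $\lambda_j^*$.

Put $\Phi(t)\vec c=\sum_{j=0}^Mc_ju_j(t)$, and let $\Phi_\bb$ be the same sum over $j\ge1$. By completeness, the unperturbed propagator for $t>s$ is
\begin{align}
\op U_0(t,s)&=e^{-i\delta(t-s)}\Phi_\bb(t)\Phi_\bb(s)^\dagger+\Omega(t)e^{\frac i2(t-s)\partial_x^2}\Omega(s)^\dagger\label{eq:U0}\\
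&=\Phi(t)(\mat D^{-1})^\vee(t-s)\Phi(s)^\dagger+\op G(t,s).\notag
\end{align}
Here
\[
\mat D(k)={\rm diag}(-ik,\ \delta-z,\dots,\delta-z),\qquad \op G(t,s)=\Omega(t)\op G_{\rm free}(t-s)\Omega(s)^\dagger,
\]
and $\op G_{\rm free}(t)$ has kernel $(2\pi it)^{-1/2}(e^{i(x-y)^2/2t}-1)$. This kernel is at most $C\theta(t)\langle x-y\rangle^2$, so $\|\op G(t,s)\|_\loc\le C\theta(t-s)$. Since $\Omega^\dagger u_j=0$ for $j\ge1$, the bound states are orthogonal to $u_0$ and to the range of $\op G$.

Our standing hypotheses are:
\begin{itemize}
\item[\bf(H1)] $V_0$ is any of the potentials just described.
\item[\bf(H2)] $W$ is real, measurable and $2\pi$-periodic in $t$, and $|W(x,t)|\le\eps\langle x\rangle^{-7}$ with $\eps\le\eps_0$.
\end{itemize}
The small number $\eps_0$ and the constants $c,C$ depend only on $M$, on positive upper and lower bounds for the $\rho_j$, on $\sup_{t,\,j\ge1}\|u_j(t)\|_3$, and on the constant $\gamma$ in statements that contain it. \emph{They do not depend on $\delta$.}

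\subsection{The Floquet resolvent and the matrix elements.}

Let $\op K_\sigma=L^2(\R/2\pi\Z,dt/2\pi;L^2_\sigma)$, and let $\Pi_n$ project onto the harmonic $e^{-int}$. For periodic $h$ and $\im z>0$, \eqref{eq:U0} gives
\begin{equation}\label{eq:res}
i\int_0^\infty e^{izr}\op U_0(t,t-r)h(t-r)\,dr=\op R(k)h+\Phi\mat D^{-1}\Pi_0\Phi^\dagger h,
\end{equation}
\[
\op R(k)=\sum_{n\ne0}\frac{\Phi_\bb\Pi_n\Phi_\bb^\dagger}{\delta-z-n}+\sum_n\Omega\,\Pi_nr_n\Omega^\dagger .
\]
For $n\neq0$, $r_n$ is the free resolvent, with kernel $ik_n^{-1}e^{ik_n|x-y|}$, where $k_n=\sqrt{2(z+n)}\in Q$. The kernel of $r_0$ is
\begin{equation}\label{eq:r0}
\frac ik\big(e^{ik|x-y|}-1\big)=-\int_0^{|x-y|}e^{ikw}\,dw .
\end{equation}
We work in the rectangle
\[
Q_1=\{0\le\re k\le\sqrt{1+\delta},\ \ 0\le\im k\le\sqrt{1-\delta}\}.
\]
It contains $0$ and $k_\delta=\sqrt{2\delta}$, and $|\mat D^{-1}|\le C/|k|\le C$ on $Q\setminus Q_1$. On $Q_1$ we have $|\re z-\delta/2|\le\frac12$, so $|z+n|$ and $|\delta-z-n|$ are at least $\frac14$ for $n\ne0$. Define the matrices
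\[
\mat M=\Pi_0\Phi^\dagger W\Phi,\quad \mat\Sigma(k)=\Pi_0\Phi^\dagger W\op RW\Phi,\quad
\mat T(k)=\Pi_0\Phi^\dagger W(1+\op RW)^{-1}\Phi,\quad \mat F=\mat D+\mat T .
\]

\begin{lemma}\label{lem:smooth}
On $Q_1$ we have $\mat T=\mat M-\mat\Sigma+O(\eps^3)$. The functions $\mat\Sigma$ and $\mat T-\mat M$ are holomorphic in the interior. Their derivatives of order at most $3$ are $O(\eps^2)$, and their fourth derivatives are $O(\eps^2(\im k)^{-1/2})$.
\end{lemma}

\begin{proof}
Let $X=|x-y|$ and $j\le4$. Uniformly in $n\neq0$, $|\partial_k^jr_n|\le C\langle X\rangle^j$. By \eqref{eq:r0} and Cauchy--Schwarz, $|\partial_k^jr_0|\le\min(X^{j+1},X^{j+1/2}(\im k)^{-1/2})$. A kernel bounded by $\langle X\rangle^p$ is Hilbert--Schmidt from $L^2_\sigma$ to $L^2_{-\sigma}$ if $\sigma>p+\frac12$. Thus the norm of $\partial_k^j\op R:\op K_\sigma\to\op K_{-\sigma}$ is at most $C$ for $\sigma=j+\frac74$, and at most $C(\im k)^{-1/2}$ for $\sigma=j+\frac54$.

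Differentiate $\mat T=\sum_l\Pi_0\Phi^\dagger W(-\op RW)^l\Phi$ termwise. When there are four derivatives, use the second bound on one differentiated factor. Use the first bound everywhere else, and regard $\Phi$ as a map into $\op K_{-1}$. The weights on the two sides of each $W$ then add up to at most $7$. So the $l$th term contributes at most $l^4(C\eps)^{l+1}$, times $(\im k)^{-1/2}$ for the fourth derivative.
\end{proof}

The golden rule matrix at a real quasienergy $\mu$ is $\mat\Gamma(\mu)\ge0$, with entries
\begin{equation}\label{eq:Gamma}
\Gamma_{jl}(\mu)=\sum_{n>-\mu}\ \sum_{\xi^2=2(\mu+n)}\frac{N_j(n,\xi)^*N_l(n,\xi)}{2|\xi|},\qquad
N_j=\frac1{2\pi}\int_0^{2\pi}\!\!\!\int m^*e^{int-i\xi x}Wu_j\,dx\,dt .
\end{equation}
The explicit approximations below use
\begin{align*}
\mat P_*(k)&=\mat D(k)+\mat M-\mat\Sigma(0)-k\,\frac{\mat\Sigma(k_\delta)-\mat\Sigma(0)}{k_\delta},\\
\mat H&=\delta+\mat M_{\bb\bb}-\mat\Sigma_{\bb\bb}(k_\delta)-ik_\delta^{-1}\mat M_{\bb0}\mat M_{0\bb}\qquad(\delta\ne0),
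\end{align*}
where the difference quotient means $\mat\Sigma'(0)$ if $\delta=0$. Taking imaginary parts of the kernels $r_n$ gives $\im\mat\Sigma(0)=\mat\Gamma(0)$ and $\im\mat H=-\mat\Gamma_{\bb\bb}(\delta)$. The matrix $\mat H$ contains the frequency shift, Lamb shift and decay rate of \cite{MSW}.

\section{Infinite time results}\label{sec:results}

Let $\op U(t,s)$ be the propagator of \eqref{eq:S}. We take $t>s$; the other case follows by taking adjoints.

\begin{theorem}\label{thm:main}
Assume {\bf(H1)} and {\bf(H2)}. There is a matrix polynomial
\begin{equation}\label{eq:P}
\mat P(k)=\mat D(k)+\mat A+k\mat B,\qquad \mat A=\mat M+O(\eps^2),\quad \mat B=O(\eps^2),\quad B_{j0}=0\ \ (0\le j\le M),
\end{equation}
invertible in the interior of $Q$, with the following properties. The function $\mat S=(\mat P^{-1})^\vee$ satisfies $|\mat S(t)|\le C(1+t^{-1/2})$, and
\begin{equation}\label{eq:main}
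\big\|\op U(t,s)-\Phi(t)\mat S(t-s)\Phi(s)^\dagger-\op G(t,s)\big\|_\loc\le C\eps\,\big(\theta+\theta*|\mat S|\big)(t-s).
\end{equation}
In particular the error is $O(\eps)$ for all $t-s\ge1$. Moreover, $\sup_{t>s}\langle t-s\rangle^{3/2}\|\op U(t,s)\|_\loc$ is finite if and only if $\det\mat P$ has no zero on $\partial Q$.
\end{theorem}

The determinant has degree $2M+1$, and its zeros determine the error functions in $\mat S$ through \eqref{eq:erfc}. By \eqref{eq:main}, the breather amplitudes $\vec c(t)=\Phi_\bb(t)^\dagger f(t)$ of a solution satisfy
\begin{equation}\label{eq:amp}
\vec c(t)=\big(\mat S(t)\Phi(0)^\dagger f(0)\big)_\bb+O(\eps)\|f(0)\|_3,\qquad t\ge1 .
\end{equation}
The golden rule suited to this problem is the following.
\begin{itemize}
\item[\bf(H3)] For a fixed $\gamma>0$, $\mat\Gamma_{\bb\bb}(\delta)\ge\gamma\eps^2$. In addition, either $\mat\Gamma(0)\ge\gamma\eps^2$, or else $|\delta|\ge\gamma$ and $\Gamma_{00}(0)\ge\gamma\eps^2$.
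\end{itemize}

\begin{theorem}\label{thm:explicit}
Assume {\bf(H1)} and {\bf(H2)}, and let $\mat S_*=(\mat P_*^{-1})^\vee$.
\begin{itemize}
\item[(a)] For $1\le t\le c\eps^{-3}$, $|\mat S(t)-\mat S_*(t)|\le C(\eps^2+\eps^3t)$.
\item[(b)] If {\bf(H3)} holds, then $|\mat S(t)|+\eps^{-1}|\mat S(t)-\mat S_*(t)|\le C(1+\eps^2t)^{-1}$ for all $t\ge1$, and
\begin{equation}\label{eq:decay}
\|\op U(t,s)\|_\loc\le C\eps^{-4}\langle t-s\rangle^{-3/2}.
\end{equation}
\item[(c)] If $|\delta|\ge\gamma$ and $\mat\Gamma_{\bb\bb}(\delta)\ge\gamma\eps^2$, then $|\vec c(t)-e^{-it\mat H}\vec c(0)|\le C\eps\|f(0)\|_3$ for all $t\ge0$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark:} For an even two-soliton potential, $u_0$ and $u_1$ are even and $u_2$ is odd. If $W$ is even, the proofs apply in each parity class separately, keeping only the $u_j$ of that parity. In the odd class with $\delta\ne0$ fixed, the condition on $\Gamma_{00}$ is void, and (b) and (c) recover the two propositions of \cite{MSW}. The small weighted norm of the perturbation assumed there implies {\bf(H2)}, because their Floquet factor $\Phi_\bb(t)\Phi_\bb(0)^\dagger+\Omega(t)\Omega(0)^\dagger$ is bounded on every $L^2_\sigma$. In the even class the condition on $\Gamma_{00}$ cannot be dropped from (b); see Proposition~\ref{prop:counter}. $\Box$

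\section{Analysis of the reduced problem}\label{sec:analysis}

\subsection{Dissipation, factorization and inversion.}

\begin{lemma}\label{lem:diss}
For $k\in Q_1$ with $\im z>0$, $|\mat F(k)^{-1}|\le C/\im z$.
\end{lemma}

\begin{proof}
Let $v\in\C^{M+1}$, $y=\mat Fv$, $\phi=(1+\op RW)^{-1}\Phi v$ and $h=W\phi$. Then $\|h\|_{\op K_3}\le C\eps|v|$ and $\langle v,\mat Tv\rangle=\langle\phi,W\phi\rangle+\langle\op Rh,h\rangle$. Since $W$ is real,
\begin{equation}\label{eq:energy}
-\im\langle v,y\rangle=\im z\,|v_\bb|^2+\re k\,|v_0|^2+\im\langle h,\op Rh\rangle .
\end{equation}
Every term of $\op R$ except the one containing $r_0$ has nonnegative imaginary part. We bound that term in two ways.

First, \eqref{eq:r0} gives $|\im r_0(x,y)|\le\re k\,|x-y|^2$. Hence $\im\langle h,\op Rh\rangle\ge-C\eps^2\re k\,|v|^2$, and
\[
|v_0|^2\le|v||y|/\re k+C\eps^2|v|^2 .
\]
Second, $r_0+i/k$ is the kernel of the free resolvent, and $\langle u_0,h\rangle=(\mat Tv)_0=y_0+ikv_0$. Hence $\im\langle h,\op Rh\rangle\ge-\re k\,|k|^{-2}|y_0+ikv_0|^2$. The terms in $|v_0|^2$ now cancel in \eqref{eq:energy}, leaving
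\[
\im z\,|v_\bb|^2\le3|v||y|+|y|^2/|k| .
\]
Put $Y=|y|/\im z$. Since $\im z\le2\re k\le2|k|$, the two inequalities give $|v|^2\le C|v|Y+CY^2+C\eps^2|v|^2$. So $|v|\le CY$.
\end{proof}

\begin{lemma}\label{lem:fact}
On $Q_1$ we have $\mat F=\mat E\mat P$, where $\mat P$ has the form \eqref{eq:P}, $\mat E$ is holomorphic in the interior, and $\mat E^{\pm1}-1=O(\eps^2)$ in the H\"older space $C^{1,1/2}(Q_1)$.
\end{lemma}

The proof is in Appendix~\ref{app:fact}. The two lemmas, and a Neumann series outside $Q_1$, give
\begin{equation}\label{eq:Pinv}
|\mat P^{-1}|\le C/\im z\ \text{ on }Q_1,\qquad |\mat P^{-1}|\le C/|k|\ \text{ on }Q\setminus Q_1 .
\end{equation}

\begin{lemma}\label{lem:kreiss}
Let $Y(k)$ be rational of degree at most $d$, vanish at infinity, and have no pole in $Q\cap\{\im z\ge1/t\}$. With suprema taken over $Q\cap\{\im z=1/t\}$,
\[
|Y^\vee(t)|\le C_d\,t^{-1}\sup|Y|,\qquad |Y^\vee(t)|\le C_d\,t^{-3/2}\sup|\partial_kY| .
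\]
\end{lemma}

\begin{proof}
We have $Y^\vee(t)=\frac1{2\pi i}\int_{\im z=1/t}e^{-izt}Y\,dz$ as an improper integral. On the contour, $k=r+i/(tr)$ with $r>0$. So $\re Y$ and $\im Y$ are rational in $r$ of bounded degree, and have a bounded number of intervals of monotonicity. The total variation of $Y$ is therefore at most $C_d\sup|Y|$, and one integration by parts proves the first bound. For the second, integrate by parts and apply the first bound to $\partial_zY=k^{-1}\partial_kY$, using $|k|\ge t^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

The bound on $\mat S$ follows from \eqref{eq:Pinv} and Lemma~\ref{lem:kreiss}.

\smallskip\emph{Step 1: a class of kernels.}
Let $\mathfrak A$ consist of the integral operators in $t\in\R$ whose kernels are invariant under $(t,s)\mapsto(t+2\pi,s+2\pi)$ and have norm at most $C\theta(t-s)$. The kernels are matrices or operators between the spaces $L^2_{\pm3}$, and the best $C$ is the norm in $\mathfrak A$. Since $\theta*\theta\le C\theta$, composition is bounded in this norm.

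Choose smooth cutoffs $\chi,\chi_1,\chi_2$ with values in $[0,1]$, fixed functions of $\mu-\delta/2$ supported in $|\mu-\delta/2|<\frac12$. Require that each equals $1$ on the support of the next, and that $\chi_2=1$ for $|\mu-\delta/2|\le0.3$. Fix a small $\eta>0$ and evaluate functions of $k$ at $z=\mu+i\eta$. Then $k\in Q_1$ on the support of $\chi$. Let $[Y]$ be the convolution that multiplies $e^{-i\mu t}$ by $Y(\mu)$. Two facts hold uniformly in $\eta$.
\begin{itemize}
\item[(i)] If $|\partial_\mu^jY|\le\langle\mu\rangle^{-1/2-j}$ for $j\le2$, then $\|[Y]\|_{\mathfrak A}\le C$.
\item[(ii)] If $e(k)$ is holomorphic inside $Q_1$, then $\|[\chi_1e]\|_{\mathfrak A}\le C\|e\|_{C^{1,1/2}(Q_1)}$.
\end{itemize}
For (i), integrate by parts twice if $|t|\ge1$. If $|t|<1$, do so once in the region $|\mu|>1/|t|$. For (ii), let $e$ have norm $1$ and put $g=\partial_\mu(\chi_1e)=\chi_1'e+\chi_1e'/k$. Then $|g|\le C|\mu|^{-1/2}$, and for $0<h\le1$ and $|\mu|>2h$,
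\[
|g(\mu+h)-g(\mu)|\le C\big(h|\mu|^{-3/2}+h^{1/2}|\mu|^{-3/4}\big).
\]
Hence $\|g(\cdot+h)-g\|_{L^1}\le Ch^{1/2}$. Taking $h=\pi/|t|$ gives $|\hat g(t)|\le C|t|^{-1/2}$, which proves (ii).

\smallskip\emph{Step 2: an exact formula.}
Let $\op Z,\op Z_0,\op G_0$ have kernels $i1_{t>s}e^{-\eta(t-s)}$ times $\op U,\op U_0,\op G$, respectively. Then $\op Z_0=\op G_0+\Phi[\mat D^{-1}]\Phi^\dagger$, and Duhamel's formula reads $\op Z=\op Z_0(1-W\op Z)$. Put
\[
\op G_1=\op G_0+\Phi[(1-\chi^2)\mat D^{-1}]\Phi^\dagger,\qquad \op L=(1+\op G_1W)^{-1},\qquad \op L'=(1+W\op G_1)^{-1}.
\]
By (i), $\op G_1$ is bounded in $\mathfrak A$, so $\op L-1$ and $\op L'-1$ are $O(\eps)$ in $\mathfrak A$.

The operator $\op T=\Phi^\dagger W\op L\Phi$ maps $e^{-i\mu t}v$ to $e^{-i\mu t}$ times a periodic function. Call the mean of that function $\mat T_\chi(\mu)v$. Since $\chi(\mu)\chi(\mu+n)=0$ for $n\neq0$,
\[
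[\chi]\op T[\chi]=[\chi^2\mat T_\chi],
\]
and this operator is $O(\eps)$ in $\mathfrak A$. If $\chi(\mu)=1$, then \eqref{eq:res} gives $\op G_1e^{-i\mu t}h=e^{-i\mu t}\op R(k)h$ for periodic $h$, so $\mat T_\chi=\mat T$. Thus $\mat F_\chi=\mat D+\chi^2\mat T_\chi$ has a bounded inverse for fixed $\eta$: use Lemma~\ref{lem:diss} where $\chi=1$ and a Neumann series elsewhere.

Set $\op X=[\chi\mat D^{-1}]\Phi^\dagger(1-W\op Z)$. Duhamel's formula becomes $\op Z=\op L(\op G_1+\Phi[\chi]\op X)$. Inserting this in the definition of $\op X$ gives $[\mat D^{-1}\mat F_\chi]\op X=[\chi\mat D^{-1}]\Phi^\dagger\op L'$. All these operators are bounded on $L^2$ in time, so
\begin{equation}\label{eq:exact}
\op Z=\op L\op G_1+\op L\Phi[\chi^2\mat F_\chi^{-1}]\Phi^\dagger\op L' .
\end{equation}

\emph{Step 3: replacing $\mat F_\chi$ by $\mat P$.}
By Lemma~\ref{lem:fact},
\[
\chi^2\mat F_\chi^{-1}=\mat P^{-1}-(1-\chi^2)\mat D^{-1}+\mat P^{-1}\mat Y_1+\mat Y_2,
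\]
\[
\mat Y_1=\chi_1(\mat E^{-1}-1),\qquad \mat Y_2=(1-\chi_1)\big\{\chi^2(\mat F_\chi^{-1}-\mat D^{-1})-(\mat P^{-1}-\mat D^{-1})\big\}.
\]
By (ii), $[\mat Y_1]=O(\eps^2)$ in $\mathfrak A$. Expand the two differences in $\mat Y_2$ in Neumann series. Because of the factor $1-\chi_1$, each $\mat D^{-1}$ may be replaced by $(1-\chi_2)\mat D^{-1}$. Fact (i) applies to this symbol. It also applies to $\eps^{-1}(\mat A+k\mat B)(1-\chi_2)\mat D^{-1}$, since column $0$ of $\mat B$ vanishes. So $[\mat Y_2]=O(\eps)$ in $\mathfrak A$.

If we replace $\op L,\op L'$ by $1$ and drop $\mat Y_1,\mat Y_2$, the right side of \eqref{eq:exact} becomes $\op G_0+\Phi[\mat P^{-1}]\Phi^\dagger$. The kernel of $[\mat P^{-1}]$ is $ie^{-\eta(t-s)}\mat S(t-s)$. Each omitted term has kernel bounded by $C\eps(\theta+\theta*|\mat S|)(t-s)$, uniformly in $\eta$. Letting $\eta\to0$ proves \eqref{eq:main} almost everywhere, and hence for all $t>s$ by strong continuity.

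\smallskip\emph{Step 4: the decay criterion.}
If $\det\mat P\ne0$ on $\partial Q$, then $K=1+\sup_Q|\mat P^{-1}|$ is finite. By \eqref{eq:Pinv}, $|\partial_k\mat P^{-1}|\le|\mat P^{-1}|^2|\mat P'|\le CK^2$ on $Q$. Lemma~\ref{lem:kreiss} gives $|\mat S|\le CK^2\theta$. With \eqref{eq:main} and unitarity,
\begin{equation}\label{eq:K}
\|\op U(t,s)\|_\loc\le CK^2\langle t-s\rangle^{-3/2}.
\end{equation}
Conversely, such decay makes $\op Z$ bounded on $L^2$ in time, uniformly in $\eta$. The map $\Phi(t)$ is injective, continuous and periodic, so it has a bounded left inverse. By \eqref{eq:exact}, $\chi^2\mat F_\chi^{-1}$ is then bounded uniformly in $\eta$. Hence $\mat P^{-1}=\mat F^{-1}\mat E$ has no pole at real $z$ with $\chi(z)=1$. At other real $z$ a Neumann series inverts $\mat P$. \qed

\subsection{Proof of Theorem \ref{thm:explicit}.}

We first show that on $Q$
\begin{equation}\label{eq:compare}
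\mat P_*-\mat P=O(\eps^2)\mat P+O(\eps^3).
\end{equation}
On $Q_1$, Lemma~\ref{lem:smooth} and the error bound for linear interpolation give $\mat P_*-\mat F=O(\eps^3+\eps^2|k||k-k_\delta|)$. Since $|k|\le|k+k_\delta|$ on $Q$, we have $|k||k-k_\delta||\mat D^{-1}|\le C$ on $Q_1$. So $\mat P_*-\mat F=O(\eps^2)\mat D+O(\eps^3)$. Now use $\mat D=\mat P+O(\eps)$ and $\mat F=\mat E\mat P$. Outside $Q_1$, use $\mat P_*-\mat P=O(\eps^2|k|)$ and \eqref{eq:Pinv}.

By \eqref{eq:compare}, if one of $\mat P^{-1},\mat P_*^{-1}$ is bounded at a point by $K\le c\eps^{-3}$, then the other is bounded there by $CK$, and
\begin{equation}\label{eq:diff}
|\mat P^{-1}-\mat P_*^{-1}|\le C(\eps^2K+\eps^3K^2).
\end{equation}
For $\im z\ge1/t$ we can take $K=Ct$, and Lemma~\ref{lem:kreiss} proves (a).

For (b) it suffices to show that $|\mat P_*^{-1}|\le C\eps^{-2}$ on $Q_1$. Indeed, \eqref{eq:K} then gives \eqref{eq:decay}, and the other bounds follow from \eqref{eq:diff} and Lemma~\ref{lem:kreiss} with $K=C\min(t,\eps^{-2})$. Let $r>0$ be small in terms of $\gamma$.

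Suppose $|k|\le r$. If $\mat\Gamma(0)\ge\gamma\eps^2$, then $-\im\mat P_*\ge\mat\Gamma(0)-Cr\eps^2\ge\gamma\eps^2/2$. If instead $|\delta|\ge\gamma$, the $\bb\bb$ block has a bounded inverse. Eliminating it leaves the Schur complement
\begin{equation}\label{eq:schur}
-ik+M_{00}-\Sigma_{00}(0)-\delta^{-1}\mat M_{0\bb}\mat M_{\bb0}+O(\eps^3+\eps^2|k|),
\end{equation}
whose imaginary part is at most $-\gamma\eps^2/2$.

Suppose $|k|\ge r$. Then the $00$ entry has a bounded inverse, and eliminating it leaves $\delta-z+O(\eps)$. The inverse of this is $O(\eps^{-1})$ unless $|z-\delta|\le C\eps$. In that case $|\delta|\ge r^2/4$, and the Schur complement is $\mat H-z+O(\eps^3)$. Its imaginary part is again at most $-\gamma\eps^2/2$. This proves (b).

Part (c) follows from Duhamel's formula for $t\le1$. For $t\ge1$, by \eqref{eq:amp} and Lemma~\ref{lem:kreiss} it suffices to show that on $\im z=1/t$
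\begin{equation}\label{eq:rows}
(\mat P^{-1})_{\bb\bb}=(\mat H-z)^{-1}+O(\eps t),\qquad(\mat P^{-1})_{\bb0}=O(\eps t).
\end{equation}
For $|z-\delta|\ge r$ this follows from the $\bb$ rows of $\mat D\mat P^{-1}=1+O(\eps t)$. For $|z-\delta|\le r$ we have $\mat P^{-1}=\mat F^{-1}+O(\eps^2t)$, and eliminating the $00$ entry of $\mat F$ leaves
\[
\mat H-z+O(\eps^3+\eps^2|z-\delta|)=(1+O(\eps^2))(\mat H-z)+O(\eps^3).
\]
Since $|(\mat H-z)^{-1}|\le(1/t+\gamma\eps^2)^{-1}$ and $\mat F_{\bb0}=O(\eps)$, \eqref{eq:rows} follows. \qed

\section{Applications to even two-soliton potentials}\label{sec:two}

Take $M=2$, $N=1$, $|g^{(j)}|=1$ and $2(\rho_2^2-\rho_1^2)=1$. Up to scaling, this is the whole family studied in \cite[\S2.5]{MSW}. Write $\rho_\pm=\rho_2\pm\rho_1$, $C_j=\cosh2\rho_jx$ and $S_j=\sinh2\rho_jx$. After a time translation, the formulas given there become
\begin{align*}
\tau&=\rho_-^2\cosh2\rho_+x+\rho_+^2\cosh2\rho_-x-4\rho_1\rho_2\cos t,\\
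u_0&=(\rho_-^2\cosh2\rho_+x-\rho_+^2\cosh2\rho_-x+2\rho_1^2e^{-it}+2\rho_2^2e^{it})/\tau,\\
A&=\lambda^2-i\lambda(\rho_2C_1S_2-\rho_1C_2S_1)/\tau-\rho_1\rho_2u_0,\\
q&=(\rho_1C_2-\rho_2C_1e^{it})/\tau,\qquad V_0=-4qq^*.
\end{align*}
The even and odd parts of $a(-i\rho_1)$ give $u_1\propto e^{ilt}q$ and $u_2\propto e^{ilt}(S_2-S_1e^{it})/\tau$, with $l=\delta+2\rho_1^2\in\Z$.

\subsection{The golden rule for detuned waveguides.}

In the dispersionless waveguide model of \cite[\S5]{MSW}, multiplying the optical frequency by $\beta$ produces the perturbation
\begin{equation}\label{eq:guide}
W=\beta V_0(x/\sqrt\beta,t)-V_0(x,t)=(\beta-1)W_1+O\big((\beta-1)^2\langle x\rangle^{-7}\big),\qquad W_1=\big(1-\tfrac x2\partial_x\big)V_0 .
\end{equation}

\begin{theorem}\label{thm:guide}
For every even two-soliton potential, including those with $\delta=0$, and all sufficiently small $\beta-1\ne0$, the perturbation \eqref{eq:guide} satisfies {\bf(H2)} and {\bf(H3)} with $\eps=C|\beta-1|$. Hence
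\[
\|\op U(t,s)\|_\loc\le C|\beta-1|^{-4}\langle t-s\rangle^{-3/2}.
\]
Here $\gamma$ and $C$ depend only on $V_0$.
\end{theorem}

\begin{proof}
It suffices to prove that $\mat\Gamma(\mu)$, formed with $W_1$, is positive definite for each $\mu$. By \eqref{eq:Gamma} this holds if the three sequences $N_j(n,\xi)$, $\xi=\sqrt{2(\mu+n)}$, are linearly independent. We find their asymptotics as $n\to\infty$ from the complex zero of $\tau$ nearest the real $t$ axis. (Complex singularities also enter the nonpersistence proofs for sine-Gordon breathers \cite{Dz}.)

Put $e^{it}=(\rho_1/\rho_2)e^\nu$. Give $x$ degree $1$ and $\nu$ degree $2$, and write $\simeq$ for the part of lowest degree at $x=\nu=0$. Conjugates are continued analytically from real $t$. With $h=x^2+\nu$, Taylor expansion gives
\begin{gather*}
\tau\simeq h,\qquad q\simeq\frac{\rho_1(x^2-\nu)}h,\qquad q^*\simeq-\frac1{2\rho_1h},\qquad u_2\simeq{\rm const}\cdot\frac xh,\\
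u_0\simeq\frac{2\rho_1\rho_2(x^4+3\nu^2)}{3h},\qquad u_0^*\simeq\frac1{2\rho_1\rho_2h},\qquad \rho_2C_1S_2-\rho_1C_2S_1\simeq x,
\end{gather*}
where the constant is nonzero.

Let $\phi=p/\tau^j$, where $p$ is a trigonometric polynomial in $t$ whose coefficients are entire in $x$ and grow at most exponentially. If $\phi\simeq\phi_0$ has degree $d$, we claim that
\begin{equation}\label{eq:laplace}
\frac1{2\pi}\int\!\!\int_0^{2\pi}e^{int-i\xi x}\phi\,dt\,dx=\Big(\frac{\rho_1}{\rho_2}\Big)^n\xi^{-d-3}\Big(\int e^{-ix}\operatorname*{Res}_{\nu=-x^2}\big(e^{\nu/2}\phi_0\big)\,dx+o(1)\Big).
\end{equation}
For real $x$, $\tau$ has exactly one zero in $|e^{it}|<1$. It is simple and lies at $\nu=-\vartheta(x)$, where $\vartheta=x^2+O(x^4)$ and $\vartheta\ge c\min(x^2,|x|)$. For large $n$ the time average is $(\rho_1/\rho_2)^ne^{-i\xi x}$ times the residue of $e^{n\nu}\phi$ there. For $|x|\ge1$ the residue is $O(n^je^{(C-cn)|x|})$, which is negligible. For $|x|\le1$, write it as an integral over $|\nu+\vartheta|=\xi^{-2}$, where $|\tau|\ge c\xi^{-2}$, and replace $(x,\nu)$ by $(x/\xi,\nu/\xi^2)$. The integrand times $\xi^d$ is dominated by a polynomial times $e^{-cx^2}$, and $n/\xi^2\to\frac12$. This proves \eqref{eq:laplace}.

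Use the variables $y=ix$ and $v=2/h$. For $\phi_0=y^bv^j$, the integral on the right of \eqref{eq:laplace} is Gaussian. It equals $2\sqrt{2\pi/e}\,\Lambda(y^bv^j)$, where
\[
\Lambda(y^bv^j)=\frac{{\rm He}_b(1)}{(j-1)!}\quad(j\ge1),\qquad \Lambda(y^bv^j)=0\quad(j\le0).
\]
The Hermite values ${\rm He}_b(1)$ for $b=0,\dots,9$ are $1,1,0,-2,-2,6,16,-20,-132,28$.

Up to a scalar factor tending to $1$, $m^*$ equals $A^*/\lambda^2$ with $\lambda=-\xi/2$. Its three terms contribute at the same order in \eqref{eq:laplace}, and together they give the factor $1-(1+y)v$. Also $V_0\simeq-v-y^2v^2$, so $W_1\simeq-v+\frac12y^2v^2+y^4v^3$. The product of these two factors is
\[
\Xi=-v+(1+y+\tfrac12y^2)v^2+(y^4-\tfrac12y^2-\tfrac12y^3)v^3-(y^4+y^5)v^4 .
\]
Extending $\Lambda$ linearly, we find
\[
\begin{array}{c|cccccc}
\phi&yv&1&y^2v&v^{-1}&y^2&y^4v\\\hline
\Lambda(\Xi\phi)&-7/12&-1/6&1&-1&14/3&-28/3
\end{array}
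\]
The leading parts of $u_2,u_1,u_0$ are nonzero multiples of $yv$, $1+y^2v$ and $3v^{-1}+3y^2+y^4v$. They have degrees $-1,0,2$ and give the values $-\frac7{12},\frac56,\frac53$. Therefore $N_2,N_1,N_0$ are asymptotic to nonzero multiples of $(\rho_1/\rho_2)^n$ times $1,\xi^{-1},\xi^{-3}$, respectively. Such sequences are linearly independent.
\end{proof}

\subsection{Effects of the zero-energy resonance.}\label{sec:regimes}

\begin{prop}\label{prop:regimes}
Let $W$ be even and satisfy {\bf(H2)} and {\bf(H3)} in the even class. Write $\Gamma_{jj}=\Gamma_{jj}(0)$ and $c_1(t)=\langle u_1(t),\op U(t,0)u_1(0)\rangle$, and let $t\ge1$.
\begin{itemize}
\item[(i)] If $\delta=0$ and $M_{11}\le-\gamma\eps$, then $|c_1(t)|=e^{-\Gamma_{11}t}+O(\eps^{1/2})$.
\item[(ii)] If $\delta=0$ and $M_{11}\ge\gamma\eps$, the same holds with the rate $\Gamma_{11}+|M_{01}|^2/\sqrt{2M_{11}}$.
\item[(iii)] If $\delta=-M_{11}$ and $|M_{01}|\ge\gamma\eps$, then $|c_1(t)|=\frac23e^{-2\Gamma_{11}t/3}+O(\eps^{1/3}+\eps^{-2/3}t^{-1/2})$.
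\item[(iv)] If $|\delta|\ge\gamma$ and $M_{00}\le-\gamma\eps$, there is $z_1$ with $\im z_1=-|M_{00}|\Gamma_{00}(1+O(\eps))$ such that, on even functions and for $t\ge\eps^{-5/2}$,
\[
\big\|\op U(t,0)-|M_{00}|e^{-iz_1t}u_0(t)\langle u_0(0),\cdot\rangle\big\|_\loc\le C\eps^{3/2}.
\]
\end{itemize}
\end{prop}

\begin{proof}
We use $\mathsf e(\alpha)+\mathsf e(-\alpha)=2e^{\alpha^2}$ and the standard bounds $\mathsf e(\alpha)=-(\sqrt\pi\alpha)^{-1}+O(|\alpha|^{-3})$ and $\mathsf e'(\alpha)=O((1+|\alpha|)^{-2})$ for $\re\alpha\le0$. The cubic $\det\mat P_*$ has zeros $\kappa_1,\kappa_2,\kappa_3$. None lies in $Q$, so each $\mathsf e(\kappa_j\sqrt{t/2i})$ is bounded. Put $z_1=\kappa_1^2/2$. When the zeros are simple, \eqref{eq:amp}, Theorem~\ref{thm:explicit}(b) and \eqref{eq:erfc} give
\[
c_1(t)=\sum_jw_j\,\mathsf e\big(\kappa_j\sqrt{t/2i}\big)+O(\eps),\qquad w_j=-\tfrac12\kappa_j\operatorname*{Res}_{k=\kappa_j}(\mat P_*^{-1})_{11},
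\]
since the residues sum to zero.

In (i) and (ii), rescale $k$ by $\eps^{1/2}$. The determinant is then $\frac i2k(k^2-2M_{11})$ up to relative errors $O(\eps^{1/2})$ in the rescaled cubic. So $\kappa_{1,2}=\pm\sqrt{2M_{11}}+O(\eps)$ and $\kappa_3=O(\eps)$, and the weights are $\frac12,\frac12,0$ up to $O(\eps^{1/2})$. Thus $c_1=e^{-iz_1t}+O(\eps^{1/2})$.

In (iii), rescale by $\eps^{2/3}$. The determinant is $\frac i2k^3-|M_{01}|^2$ up to relative errors $O(\eps^{1/3})$. To that accuracy $\kappa_1=i(2|M_{01}|^2)^{1/3}$, the other zeros are $e^{\pm2\pi i/3}\kappa_1$, and all weights are $\frac13$. Thus $c_1=\frac23e^{-iz_1t}+O(\eps^{1/3}+\eps^{-2/3}t^{-1/2})$.

To find the rates, let $(v,1)$ be a null vector of $\mat P_*(\kappa_1)$. Then $v=(M_{01}+O(\eps^2))/(i\kappa_1+O(\eps))$. The imaginary part of the quadratic form of $\mat P_*(\kappa_1)$ on this vector gives
\[
-\im z_1=\re\kappa_1\,|v|^2+\Gamma_{11}+O\big(\eps^2(|v|+|\kappa_1|)\big).
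\]
This is the rate in (ii), with relative error $O(\eps^{1/2})$. In (i) and (iii), substitute $\re\kappa_1=\im z_1/\im\kappa_1$. The quantity $|v|^2/\im\kappa_1$ is $O(\eps^{1/2})$ in (i) and $\frac12+O(\eps^{1/3})$ in (iii), which gives the stated rates. A small relative error in a rate changes the decaying exponential by at most a multiple of that error.

In (iv), \eqref{eq:schur} gives a zero with $\im\kappa_1=|M_{00}|+O(\eps^2)$ and $\re\kappa_1=-\Gamma_{00}+O(\eps^3)$. The residue of $\mat P_*^{-1}$ there is $i\,{\rm diag}(1,0)+O(\eps)$, and \eqref{eq:erfc} equals $-i\kappa_1e^{-iz_1t}+O(\eps^{-2}t^{-3/2})$. The other zeros are near $\pm k_\delta$, and the one near $k_\delta$ has $z=\mat H+O(\eps^3)$. They contribute $O(e^{-c\eps^2t}+t^{-3/2})$. For $t\ge\eps^{-5/2}$, Theorem~\ref{thm:explicit}(b) shows that $\mat S-\mat S_*$ and the right side of \eqref{eq:main} are $O(\eps^{3/2})$.
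\end{proof}

For the waveguide, the signs are fixed by the virial identity
\[
\partial_t\int x\im(u_j^*\partial_xu_j)\,dx=\int\big(|\partial_xu_j|^2-x\,\partial_xV_0\,|u_j|^2\big)\,dx .
\]
It holds for $u_0$ too, since the $x$-derivatives of $u_0$ decay exponentially. Integrating over a period gives $\iint W_1|u_j|^2=\iint(V_0|u_j|^2-\frac12|\partial_xu_j|^2)<0$.

So at $\delta=0$, case (i) applies for $\beta>1$. This proves the ``renormalized'' golden rule seen in the simulations of \cite[\S6.2]{MSW}, all of which have $\beta>1$. For $\beta<1$, case (ii) applies, and the rate is of order $\eps^{3/2}$ whenever $M_{01}$ is of order $\eps$. For $\delta\ne0$ and $\beta>1$, case (iv) shows that the resonance becomes an additional metastable state. Its lifetime, of order $\eps^{-3}$, exceeds that of the breathers.

\section{Conclusions}

Once the zero-energy resonance is counted as a mode, every small localized periodic perturbation of a periodic separable potential is governed for all time by $2M+1$ complex numbers, the zeros of $\det\mat P$. The golden rule serves only to locate these zeros by second order perturbation theory. We have verified it for frequency detuning of the even two-soliton family. Whether it holds for detuning of every nonstationary periodic separable potential is not settled here, and we have not tried to optimize the exponent $7$ in {\bf(H2)}.

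\appendix
\section{Proof of the factorization lemma}\label{app:fact}

\emph{Smoothing.} Let $k_c$ be the center of $Q_1$. The disc of radius $\frac13$ about $k_c$ lies in $Q_1$. For $0<\alpha\le1$ put
\[
\pi_\alpha k=(1-\alpha)k+\alpha k_c,\qquad O_\alpha=\{k:\dist(k,Q_1)<\alpha/6\}.
\]
By convexity, $\pi_\alpha$ maps $O_\alpha$ to points of $Q_1$ at distance at least $\alpha/6$ from $\partial Q_1$. So the function
\[
\mat T_\alpha(k)=\sum_{l=0}^3\frac1{l!}\mat T^{(l)}(\pi_\alpha k)(k-\pi_\alpha k)^l
\]
is holomorphic on $O_\alpha$. By Lemma~\ref{lem:smooth},
\[
\partial_\alpha\mat T_\alpha=\tfrac16\mat T^{(4)}(\pi_\alpha k)(k-\pi_\alpha k)^3(k_c-k)=O(\eps^2\alpha^{5/2}).
\]
Let $\alpha_j=2^{-j}$ and $\mat F_j=\mat D+\mat T_{\alpha_j}$. For some $C_0$ we then have
\[
|\mat F_j-\mat F|\le C_0\eps^2\alpha_j^{7/2}\ \text{ on }Q_1,\qquad |\mat F_{j+1}-\mat F_j|\le C_0\eps^2\alpha_{j+1}^{7/2}\ \text{ on }O_{\alpha_{j+1}},
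\]
and $|\mat F_0-\mat D-\mat M|\le C_0\eps^2$ on $O_1$.

Call $\mat A+k\mat B$ \emph{admissible} if column $0$ of $\mat B$ vanishes. Starting from $\mat E_0=1$ and $\mat P_0=\mat D+\mat M$, we construct holomorphic $\mat E_j$ and polynomials $\mat P_j$ such that $\mat P_j-\mat D$ is admissible with coefficients at most $1$, and
\begin{equation}\label{eq:ind}
|\mat E_j-1|\le\tfrac12,\qquad |\mat F_j-\mat E_j\mat P_j|\le2C_0\eps^2\alpha_j^{7/2}\qquad\text{on }O_{\alpha_j}.
\end{equation}
Assume this for $j$, and write $\alpha=\alpha_j$. The constants below do not depend on $j$.

\smallskip\emph{Choice of a contour.} The polynomial $\det\mat P_j$ has degree $2M+1$. So we can choose $r\in[\alpha/9,\alpha/7]$ such that the convex curve $\op C=\{\zeta:\dist(\zeta,Q_1)=r\}$ stays at distance at least $c\alpha$ from its zeros. We claim that
\begin{equation}\label{eq:contour}
|\mat P_j(\zeta)^{-1}|\le\frac C{\alpha(\alpha+|\zeta|)},\qquad\zeta\in\op C .
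\end{equation}
Let $k'$ be the point of $Q_1$ nearest to $\zeta$, and let $\Delta$ be the disc of radius $\alpha/6$ about $\pi_\alpha k'$. Points $k\in\Delta$ lie in $Q_1$, are within $C\alpha$ of $\zeta$, and have $\re k,\im k\ge\alpha/6$. Thus $\im z=\re k\,\im k\ge c\alpha(\alpha+|\zeta|)$ on $\Delta$. Since $|\mat F-\mat E_j\mat P_j|\le3C_0\eps^2\alpha^{7/2}$ there, Lemma~\ref{lem:diss} shows that $\max_\Delta|\mat P_j^{-1}|$ obeys the bound in \eqref{eq:contour}. The adjugate of $\mat P_j$ is a polynomial of bounded degree, so
\[
|{\rm adj}\,\mat P_j(\zeta)|\le C\max_\Delta|{\rm adj}\,\mat P_j|\le C\max_\Delta|\mat P_j^{-1}|\,\max_\Delta|\det\mat P_j| .
\]
For $k\in\Delta$ and each zero $\kappa$ we have $|k-\kappa|\le C|\zeta-\kappa|$. Hence $\max_\Delta|\det\mat P_j|\le C|\det\mat P_j(\zeta)|$, and \eqref{eq:contour} follows.

\smallskip\emph{The Newton step.} Let $\mat Y=\mat E_j^{-1}\mat F_j-\mat P_j$. Inside $\op C$, Cauchy's formula gives $\mat Y=\mat X\mat P_j+\mat L$, where
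\[
\mat X(k)=\frac1{2\pi i}\oint_{\op C}\frac{\mat Y(\zeta)\mat P_j(\zeta)^{-1}}{\zeta-k}\,d\zeta,\qquad
\mat L(k)=\frac1{2\pi i}\oint_{\op C}\mat Y(\zeta)\mat P_j(\zeta)^{-1}\frac{\mat P_j(\zeta)-\mat P_j(k)}{\zeta-k}\,d\zeta .
\]
The polynomial $\mat L$ is admissible. A convex curve has length at most $2\pi R$ in any disc of radius $R$, so $\oint_{\op C}(\alpha+|\zeta-k|)^{-2}|d\zeta|\le C/\alpha$ for every $k$. Therefore, in $L^2(\op C)$, the function $\mat P_j^{-1}$ has norm at most $C\alpha^{-3/2}$, and $(\zeta-k)^{-1}$ has norm at most $C\alpha^{-1/2}$ for $k\in O_{\alpha/2}$. By Cauchy--Schwarz,
\[
|\mat X|\le C\eps^2\alpha^{3/2},\qquad|\mat L|\le C\eps^2\alpha^2\qquad\text{on }O_{\alpha/2}.
\]
Set $\mat E_{j+1}=\mat E_j(1+\mat X)$ and $\mat P_{j+1}=\mat P_j+\mat L$. Then
\[
\mat F_{j+1}-\mat E_{j+1}\mat P_{j+1}=(\mat F_{j+1}-\mat F_j)-\mat E_j\mat X\mat L,
\]
and the last term is $O(\eps^4\alpha^{7/2})$. The increments of $\mat E_j$ and $\mat P_j$ sum to $O(\eps^2)$. So the induction closes for small $\eps_0$, and the limits satisfy \eqref{eq:P} and $\mat F=\mat E\mat P$.

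Finally, Cauchy's estimates bound the first and second derivatives of $\mat E_{j+1}-\mat E_j$ on $Q_1$ by $C\eps^2\alpha_j^{1/2}$ and $C\eps^2\alpha_j^{-1/2}$. Since $\sum_j\min(\alpha_j^{1/2},h\alpha_j^{-1/2})\le Ch^{1/2}$, we get $\mat E-1=O(\eps^2)$ in $C^{1,1/2}(Q_1)$. The same then holds for $\mat E^{-1}-1$. \qed

\section{A perturbation that preserves the resonance}\label{app:counter}

The next result shows that Proposition 4.1 of \cite{MSW} becomes false if ``odd'' is simply replaced by ``even''.

\begin{prop}\label{prop:counter}
Let $V_0$ be an even two-soliton potential with $\delta\ne0$. For some $\gamma>0$ and arbitrarily small $\eps$ there is a smooth even $W$, compactly supported in $x$ and satisfying {\bf(H2)} and $\Gamma_{11}(\delta)\ge\gamma\eps^2$, for which $\langle t-s\rangle^{3/2}\|\op U(t,s)\|_\loc$ is unbounded on even functions.
\end{prop}

\begin{proof}
Put $\kappa=2\rho_1$. Then $u_0=1+O(e^{-2\kappa|x|})$, with all derivatives. Let $r=|u_0|^2$ and $J=\im(u_0^*\partial_xu_0)$. Take a real, smooth, periodic $\psi(y,t)$ supported in $0<y<1$, and put $\psi_R=\psi(|x|-R,t)$ with $R$ large. For small real $\alpha$ define
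\[
\tilde r=r-\alpha\partial_x^2\psi_R,\qquad\tilde J=J+\alpha\partial_x\partial_t\psi_R,\qquad
\tilde u=u_0\sqrt{\tilde r/r}\,\exp\Big(i\int_{-\infty}^x(\tilde J/\tilde r-J/r)\Big).
\]
Off the support of $\psi_R$, the square root is taken to be $1$ and the integrand $0$. The integrand is odd, so $\tilde u-u_0$ is even and compactly supported.

Define $W$ by requiring $\tilde u$ to solve \eqref{eq:S}. For $|x|<R$ the ratio $\tilde u/u_0$ is a phase depending only on $t$, so zeros of $u_0$ cause no singularity. The function $W$ is real because $\partial_t\tilde r+\partial_x\tilde J=0$. It is supported in $|x|\le R+1$, and linearizing in $\alpha$ gives
\[
W=\alpha W_R+O(\alpha^2),\qquad W_R=-(\partial_t^2+\tfrac14\partial_x^4)\psi_R+O(e^{-2\kappa R}).
\]

Fix $n>-\delta$ and $\xi=\sqrt{2(\delta+n)}$. Then $p=(\xi^2+\kappa^2)/2$ is a positive integer. As $x\to\pm\infty$, $m^*e^{int}u_1$ is asymptotic to a nonzero multiple of $e^{ipt-\kappa|x|}$. The operator $-(\partial_t^2+\frac14\partial_y^4)$ multiplies $e^{ipt-(\kappa\pm i\xi)y}$ by $\mp i\kappa\xi(\kappa\pm i\xi)^2\ne0$. Integrating by parts in \eqref{eq:Gamma}, we find for the perturbation $W_R$
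\[
e^{\kappa R}N_1(n,\xi)=\sum_\pm c_\pm e^{\mp i\xi R}\iint\psi\,e^{ipt-(\kappa\pm i\xi)y}\,dy\,dt+o(1)\qquad(R\to\infty),
\]
with $c_\pm\ne0$. Choose $\psi=\re(\psi_0(y)e^{-ipt})$ so that exactly one of the two integrals vanishes, and fix $R$ large. Then $\Gamma_{11}(\delta)\ge c\alpha^2$, while {\bf(H2)} holds with $\eps=C|\alpha|$.

It remains to find a zero of $\det\mat P$. Let $\phi=\tilde u-u_0$ and $h=W\tilde u$, so that $(-i\partial_t-\frac12\partial_x^2+V_0)\phi=-h$. The resolvent \eqref{eq:res} is $O(1/|k|)$ near $k=0$ because $\delta\ne0$. Applied to $h$, it therefore gives $-\phi+O(|k|)$. Comparing with the right side of \eqref{eq:res}, we get $(\Pi_0\Phi^\dagger h)_0=0$ and
\[
\tilde u=\Phi v-\op R(0)h,\qquad v_0=1,\quad v_\bb=-\delta^{-1}\Pi_0\Phi_\bb^\dagger h .
\]
Hence $\mat T(0)v=\Pi_0\Phi^\dagger h=-\mat D(0)v$. So $\det\mat P(0)=0$ in the even class, and Theorem~\ref{thm:main} gives the claim.
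\end{proof}

\end{document}
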